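\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\AZ}{\mathbf{A}_{\Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\inv}{inv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

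\title{\textbf{Counting Brauer--Manin obstructions on Wehler K3 surfaces of Markoff type}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dao introduced three one-parameter families of Wehler K3 surfaces of Markoff type, and showed that in each of them $\gg M^{1/2}/\log M$ parameters of size at most $M$ give a Brauer--Manin obstruction to the integral Hasse principle. We prove an asymptotic formula with an explicit constant for each family, with respect to the whole Brauer group. The three orders of growth are $M^{1/2}$, $M$ and $M^{1/2}\log\log M/(\log M)^{1/4}$. The obstruction explains every Hasse failure in the second family, and almost none in the other two.
\end{abstract}

\section{Introduction}

Let $\cU$ be an affine scheme of finite type over $\Z$ with generic fiber $U$, and put $\cU(\AZ)=U(\R)\times\prod_p\cU(\Z_p)$. The adelic points orthogonal to $\Br U=\HH^2_{\textup{\'et}}(U,\mathbb{G}_m)$ form a set $\cU(\AZ)^{\Br}$ which contains $\cU(\Z)$; see \cite{CTX09}. A \emph{Hasse failure} is a scheme with $\cU(\AZ)\ne\emptyset$ and $\cU(\Z)=\emptyset$. If moreover $\cU(\AZ)^{\Br}=\emptyset$, there is a \textbf{Brauer--Manin obstruction} to the integral Hasse principle.

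Ghosh and Sarnak \cite{GS22} found infinitely many Hasse failures among the Markoff surfaces $x^2+y^2+z^2-xyz=k$. The role of the Brauer group was then studied by Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX20} and by Loughran and Mitankin \cite{LM21}. The latter showed that the number of $|k|\le M$ with a Brauer--Manin obstruction has order $M^{1/2}/(\log M)^{1/2}$.

Dao \cite{Dao23} took up the same question for the \textbf{Markoff-type K3 surfaces} of \cite{FLST22}. He considered the schemes $\cU_k\subset\A^3_\Z$ given by $f(x,y,z)=k$, where $f$ is one of
\begin{align*}
f_1&=x^2+y^2+z^2-4x^2y^2z^2,\\
f_2&=x^2+y^2+z^2-4(x^2y^2+y^2z^2+z^2x^2)+16x^2y^2z^2,\\
f_3&=x^2+y^2+z^2+4(x^2y^2+y^2z^2+z^2x^2)-16x^2y^2z^2.
\end{align*}
For $f=f_i$, put
$$N_i(M)=\#\{k\in\Z:|k|\le M,\ \cU_k(\AZ)\neq\emptyset,\ \cU_k(\AZ)^{\Br}=\emptyset\}.$$
Dao constructed obstructions in each family and deduced that $N_i(M)\gg M^{1/2}/\log M$ \cite[Theorems 1.3 and 1.4]{Dao23}. He later obtained the same bound for a fourth family \cite{Dao25}. We know of no better lower bound in the literature, and of no nontrivial upper bound. Our main result determines the three functions asymptotically.

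\begin{theorem}\label{thm:count}
As $M\to+\infty$, we have
\begin{align*}
N_1(M)&=\frac{5}{18\sqrt2}\,M^{1/2}+O\Big(\frac{M^{1/2}\log\log M}{(\log M)^{1/4}}\Big),\\
N_2(M)&=\frac{28}{45}\,M+O\big(M^{1/2}(\log M)^2\big),\\
N_3(M)&=c_3\,\frac{M^{1/2}\,(\log\log M+O(1))}{(\log M)^{1/4}},
\end{align*}
where
$$c_3=\frac{3\,(\log(1+\sqrt2))^{1/4}}{32\sqrt2\;\Gamma(3/4)}\prod_{p\equiv5\bmod 8}\Big(1-\frac1{p^2}\Big)^{1/2}.$$
\end{theorem}

The main terms come from the following obstructions.

\begin{theorem}\label{thm:obs}
There is an algebraic Brauer--Manin obstruction to the integral Hasse principle on $\cU_k$ in each of the following cases:
\begin{enumerate}
\item[(1)] $f=f_1$ and $k=-1-2\ell^2$, where $\ell$ is odd and $\ell\equiv0,\pm2,\pm3\bmod 9$;
\item[(2)] $f=f_2$ and $\cU_k$ is any Hasse failure;
\item[(3)] $f=f_3$ and $4k+1=\ell^2$, where $\ell\equiv\pm7,\pm9,\pm23\bmod 64$ and at most one prime $p\equiv5\bmod8$ divides $\ell$.
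\end{enumerate}
\end{theorem}

Part (2) rests on the observation that $U_k$ embeds in a split torus, after which it is a case of a theorem of Liu and Xu \cite[Theorem 1.2]{LX15}. Part (3) needs a Brauer class which does not appear in \cite{Dao23}, namely
$$\cC=\big(1+2(x+y+z)-4(xy+yz+zx)+8xyz,\ 2(4k+1)\big).$$

Most of the work lies in the upper bounds for $N_1$ and $N_3$. These must take into account transcendental classes, as well as classes which exist only for special $k$. The usual bound $O(M^{1/2})$ for thin sets is too weak here, and we prove the following.

\begin{theorem}\label{thm:red}
Let $f=f_1$ or $f_3$. There is a finite set $\mathcal D$ of integers such that all but $O(M^{1/3})$ of the integers $|k|\le M$ with a Brauer--Manin obstruction have the following property.
\begin{enumerate}
\item[(1)] If $f=f_1$, then for some $\eps=\pm1$ the squarefree part of $k-\eps$ lies in $\mathcal D$, and the algebras $(\eps\pm2xy,k-\eps)$, together with their images under permutations of $x,y,z$, already give an obstruction.
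\item[(2)] If $f=f_3$, then the squarefree part of $2(4k+1)$ lies in $\mathcal D$, and the algebras $\cC$ and $(4x^2+1,2(4k+1))$, together with their images under permutations of $x,y,z$, already give an obstruction.
\end{enumerate}
\end{theorem}

The paper is organized as follows. Section 2 describes the surfaces and lists some standard tools. In Section 3 we study the Brauer group. Classes of odd order change sign under the reflections of the surface, and for most $k$ the $2$-primary classes extend to an open subset of $\A^3$ or of a double cover of $\A^3$. In Section 4 we compute local invariants and prove the three theorems. In Section 5 we count the Hasse failures that the Brauer group does not explain, and return to the examples of \cite{Dao23}.

\medskip
\textbf{Notation.} We write $G_\Q$ for the absolute Galois group of $\Q$. For a variety $V$, we write $\overline V$ for its base change to an algebraic closure and $V^\circ$ for its smooth locus. Cohomology is \'etale, $A\{2\}$ is the $2$-primary part of $A$, and $\mu=\mu_{2^\infty}$. A Brauer class is \emph{constant} if it comes from the ground field. Local invariants $(a,b)_v$ of quaternion algebras are written additively, in $\F_2$. Unless $f_2$ is mentioned, $f$ denotes $f_1$ or $f_3$.

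\section{Background}

\subsection{Markoff-type K3 surfaces}\label{ss:geom}

In this subsection we work over a field of characteristic $\ne2$. Let $U_t$ be the surface $f=t$. For $f_3$ we also use $(X,Y,Z)=(2x,2y,2z)$ and $m=4t+1$, so that the equation reads
\begin{equation}\label{eq:f3}
(X^2+1)(Y^2+1)(Z^2+1)-2X^2Y^2Z^2=m.
\end{equation}
The signed permutations of the coordinates act on $U_t$. By a \emph{reflection} we mean a conjugate of $\sigma_1:(x,y,z)\mapsto(-x,y,z)$ or of $(x,y,z)\mapsto(y,x,z)$. The sign changes of $y$ and $z$ are denoted by $\sigma_2$ and $\sigma_3$.

\medskip
\emph{Singular points.} We have $\partial f_1/\partial x=2x(1-4y^2z^2)$ and $\partial f_3/\partial x=2x(1+Y^2+Z^2-Y^2Z^2)$. Hence the critical points of $f$ other than the origin are:
\begin{itemize}
\item for $f_1$ and each $\eps=\pm1$, the eight points $x^2=y^2=z^2=\eps/2$, where $t=\eps$;
\item for $f_3$, the twelve permutations of $(X,Y,Z)=(\pm i,\pm i,0)$, where $m=0$, and the sixteen points $X^2=Y^2=Z^2=1\pm\sqrt2$, where $m^2-12m+4=0$.
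\end{itemize}
All critical points are nondegenerate, so $U_t$ has only nodes. Let $S\subset\A^1$ be the set of critical values. If $k\in S$ is an integer, then $\cU_k$ contains one of $(0,0,0)$, $(1,0,0)$, $(1,1,1)$. We therefore always assume that the integer $k$ is not in $S$.

\medskip
\emph{The boundary.} Take the closure of $U_t$ in $(\PP^1)^3$. For $f_3$ it is smooth at infinity. Its boundary consists of three curves $\Delta_1,\Delta_2,\Delta_3$, each isomorphic to the genus one curve $(X^2-1)(Y^2-1)=2$. We have $\Delta_j^2=0$, and any two of these curves meet transversally in two rational points.

For $f_1$ there are three nodes at infinity, the permutations of $(0,\infty,\infty)$. With $r=1/y$ and $s=1/z$, the tangent cone at this point is $r^2+s^2=4x^2$. After blowing up these nodes, the boundary consists of three disjoint conics $Q_1,Q_2,Q_3$ and six disjoint $(-2)$-curves $L_j^\pm$, where for instance $L_3^\pm$ is $\{z=\infty,\ 2xy=\pm1\}$. The curve $L_j^\pm$ meets $Q_h$ in one rational point if $h\neq j$, and misses $Q_j$.

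In both cases we get a compactification of $f:\A^3\to\A^1$ which is smooth over $\A^1$ near the boundary, and whose boundary is a relative normal crossings divisor. Resolving the nodes of $U_t$ as well gives a K3 surface $W_t$.

\medskip
\emph{Lines.} The surface $U_t$ contains the lines parallel to the $z$-axis given by
\begin{equation}\label{eq:lines}
2xy=\pm1,\ \ x^2+y^2=t\quad(f_1),\qquad X^2Y^2=\tfrac m2,\ \ X^2+Y^2=\tfrac m2-1\quad(f_3).
\end{equation}
Such a line meets the boundary once, transversally, on $L_3^\pm$ or on $\Delta_3$ respectively. There are similar lines in the other two directions.

\medskip
\emph{Genus one curves.} Fixing $z$ gives a curve
\begin{equation}\label{eq:C}
C:\quad a(x^2+y^2)+bx^2y^2=c
\end{equation}
in $\PP^1\times\PP^1$. Here $c=t-z^2$, and $(a,b)$ is $(1,-4z^2)$ for $f_1$ and $(1+4z^2,4-16z^2)$ for $f_3$. If $abc(a^2+bc)\neq0$, then $C$ is smooth of genus one, with four geometric points at infinity. It is birational to $w^2=(a+bx^2)(c-ax^2)$, so its Jacobian is
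\begin{equation}\label{eq:E}
E:\quad v^2=u\big((u+a^2+bc)^2-4bc\,u\big),\qquad \operatorname{disc}E=-2^8a^2bc(a^2+bc)^4.
\end{equation}
If exactly one of $a$, $bc$, $a^2+bc$ vanishes, then $C$ is reduced with only nodes. Indeed, it is then one of $bx^2y^2=c$, $a(x^2+y^2)=c$, $a(x^{-2}+y^{-2})=-b$ and $(a+bx^2)(a+by^2)=0$.

\subsection{Some standard results}

We use purity and residues for the Brauer group as in \cite[Chapter 3]{CTS21}, together with the following facts.

\begin{enumerate}
\item[(A)] (\cite[Theorem 3.7.5]{CTS21}; see also \cite{Bri15}.) Let $\mathcal X$ be smooth over $\Z_p$, let $\mathcal Z\subset\mathcal X$ be a regular divisor, and let $\alpha\in\Br(\mathcal X\setminus\mathcal Z)$ have order $n$ prime to $p$. If $P\in\mathcal X(\Z_p)$ meets $\mathcal Z$ with finite multiplicity $e>0$, then $\inv_p\alpha(P)$ is $e$ times the value of the residue $\partial\alpha\in\HH^1(\mathcal Z,\Z/n)$ on the Frobenius of the reduction $\overline P$.

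In particular, when $\mathcal Z$ is the special fiber, the invariant depends only on $\overline P$. It is independent of $P$ if moreover $\overline{\mathcal Z}$ is connected and $\HH^1(\overline{\mathcal Z},\Z/n)=0$.

\item[(B)] (A consequence of Siegel's theorem; see \cite[\S9.7]{Ser97}.) Let $\psi:C\to\PP^1$ have degree $n$, where $C$ is a smooth projective geometrically integral curve over $\Q$. Then $\psi(C(\Q))$ contains $O(M^{1/n})$ integers of size at most $M$. It contains $O(\log M)$ of them if $C$ has positive genus or $\psi$ has more than one geometric pole.

\item[(C)] (\cite[Lemma 3]{Nik75}.) On a K3 surface in characteristic zero, a nonempty set of disjoint smooth rational curves whose sum is divisible by $2$ in the Picard group has $8$ or $16$ elements.
\end{enumerate}

\section{The Brauer group of Markoff-type K3 surfaces}

We call the nonzero rational critical values $k_0$ \emph{special}, and attach to them the following data.
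$$\begin{array}{c|c|c|c}
f&k_0&D=D(k)&\nu\\\hline
f_1&\eps=\pm1&k-\eps&2\eps\\
f_3&-1/4&2(4k+1)=2m&-1
\end{array}$$
The nodes of $U_{k_0}$ are defined over $\Q(\sqrt\nu)$, and conjugation sends a node $P$ to $-P$. For the remaining rational critical value $k_0=0$ we put $D(k)=k$.

\subsection{\'Etale covers}

\begin{lemma}\label{lem:H1}
\begin{enumerate}
\item[(1)] In any characteristic $\neq2$ and for $n$ invertible, the order of $\HH^1(\overline U{}_t^\circ,\mu_n)$ divides a fixed power of $2$.
\item[(2)] In characteristic zero, $\HH^1(\overline U{}^\circ_t,\mu_2)=0$ if $t\notin S$ or $t=0$.
\item[(3)] If $k_0$ is special, then over $\Q$ we have $\HH^1(\overline U_{k_0},\mu_2)=0$ and $\#\HH^1(\overline U{}^\circ_{k_0},\mu_2)^{G_\Q}\le8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the free abelian group on the boundary curves and on the exceptional curves $E_P$ above the nodes $P$ of $\overline U_t$. As $\overline W_t$ is simply connected, the Gysin sequence gives
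$$\HH^1(\overline U{}^\circ_t,\mu_n)=\ker(\Lambda/n\to\Pic\overline W_t/n).$$
This kernel lies in the kernel of the intersection matrix modulo $n$. The intersection matrix of the boundary has determinant $2^4$ for $f_3$ and $2^7$ for $f_1$, and each $E_P$ contributes a factor $-2$. This proves (1).

Now let $n=2$. Represent an element of the kernel by a reduced divisor $N\in2\Pic\overline W_t$. Then $N$ has even intersection with every curve, and $N^2\equiv0\bmod 8$.

In case (2), the lines \eqref{eq:lines} miss the nodes. So $N$ contains no $\Delta_j$ and no $L_j^\pm$. It therefore consists of at most four disjoint rational curves, and $N=0$ by (C).

In case (3), let $w(P)\in\F_2$ be the coefficient of $E_P$ in $N$. Each line \eqref{eq:lines} joins two nodes $P,P'$, so the boundary curve that it meets has coefficient $w(P)+w(P')$. If $w=0$, then $N=0$ as before. An \'etale double cover of the normal surface $\overline U_{k_0}$ has $w=0$, which proves the first assertion. Suppose next that $N$ is Galois invariant, so that $w(-P)=w(P)$.

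For $f_3$, the nodes form a square in each coordinate plane, and the lines are the sides of these squares. The condition $w(-P)=w(P)$ forces $\Delta_1,\Delta_2,\Delta_3$ to have the same coefficient. This coefficient and one value of $w$ on each square determine $N$. So $N$ lies in a group of order $16$. By (C), the sum of the four $E_P$ of one square is excluded, and at most $8$ elements remain.

For $f_1$, the nodes are the vertices of a cube and the lines are its edges. The invariant functions $w$ form a group of order $16$. Suppose that $w$ is the indicator function of a single pair $\{P,-P\}$. Then $N$ contains exactly three of the $L_j^\pm$. Intersecting $N$ with the $L_j^\pm$ shows that it contains none or all of the $Q_j$. Thus $N^2=-10$ or $-4$, which is impossible. Again at most $8$ elements remain.
\end{proof}

\subsection{Classes of odd order}

Let $\Br^-W_k$ be the group of classes $\alpha\in\Br W_k$ of odd order such that $\sigma^*\alpha=-\alpha$ for every reflection $\sigma$.

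\begin{proposition}\label{prop:odd}
Every class of odd order in $\Br U_k$ is the sum of a constant class and a class in $\Br^-W_k$.
\end{proposition}

\begin{proof}
Let $\alpha\in\Br U_k$ have odd order $n$. We first show that $\alpha\in\Br W_k$. Let $\Delta$ be a boundary curve. The residue of $\alpha$ along $\Delta$ can only ramify where $\Delta$ meets another boundary curve. These points are rational and $\HH^0(\Q,\Z/n(-1))=0$, so the residue lies in $\HH^1(\Delta,\Z/n)$.

We have $\HH^1(\overline\Delta,\Z/n)^{G_\Q}=0$. This is clear if $\Delta$ is rational. For $\Delta=\Delta_j$, an invariant element of prime order $l$ would force $l\mid\#\Delta_j(\F_p)$ for all odd $p\ne l$, whereas $\#\Delta_j(\F_3)=4$ and $\#\Delta_j(\F_5)=8$. Hence the residue is a character $\chi_\Delta\in\HH^1(\Q,\Z/n)$.

The lines \eqref{eq:lines} are defined over fields $K$ of $2$-power degree, and $\Br\A^1_K=\Br K$. Restricting $\alpha$ to them gives $\chi_\Delta=0$ for $\Delta=\Delta_j$ and $\Delta=L_j^\pm$. For $f_1$, the conic $z=0$, $x^2+y^2=k$ meets the boundary transversally in two points of $Q_3$, both defined over $\Q(i)$. The residues of $\alpha$ on this conic sum to zero. So $2\chi_{Q_3}$ vanishes over $\Q(i)$, and $\chi_{Q_3}=0$. By symmetry and purity, $\alpha\in\Br W_k$.

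Let $\sigma$ be $\sigma_1$ or the transposition of $x$ and $y$. Its fixed field in $\Q(U_k)$ is the function field of a conic over $\Q(z)$, because $\sigma$ acts on \eqref{eq:C} with fixed points. The Brauer group of a smooth projective conic bundle over $\PP^1$ is killed by $2$ modulo constants \cite[\S11.3]{CTS21}. The corestriction of $\alpha$ to the fixed field is unramified and of odd order, so it is constant. Hence $\alpha+\sigma^*\alpha$ is constant, and the same holds for every reflection.

It follows that $\alpha'=\frac18(1-\sigma_1^*)(1-\sigma_2^*)(1-\sigma_3^*)\alpha$ differs from $\alpha$ by a constant. For a reflection $\sigma$, the class $\alpha'+\sigma^*\alpha'$ is constant and of odd order. It is also negated by any $\sigma_j$ commuting with $\sigma$, so it is zero.
\end{proof}

\subsection{Double covers of affine space}

For a rational critical value $k_0$ and a squarefree integer $d$, define the quadratic polynomial $\phi=\phi_{k_0,d}$ by $D(\phi(T))=dT^2$. Let
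$$V=V_\phi\subset\A^4:\qquad f(x,y,z)=\phi(T).$$
This is a double cover of $\A^3$ branched along $U_{k_0}$. Its singular points are ordinary double points above the nodes of $U_{k_0}$. For $f_1$ and $k_0=\eps$, its equation can be written as
\begin{equation}\label{eq:node}
(x-y)^2-dT^2=(2xy-\eps)\big(z^2(2xy+\eps)-1\big).
\end{equation}
For special $k_0$, equations \eqref{eq:f3} and \eqref{eq:node} show that each ruling of the tangent cone at a singular point has field of definition $\Q(\sqrt\nu,\sqrt d)$.

\begin{lemma}\label{lem:smith}
In any characteristic not dividing $2d$, we have $\HH^1(\overline V{}^\circ,\F_2)=0$, and there are Galois equivariant isomorphisms
$$\HH^2(\overline V{}^\circ,\F_2)\cong\HH^1(\overline U{}^\circ_{k_0},\F_2),\qquad \HH^2(\overline V,\F_2)\cong\HH^1(\overline U_{k_0},\F_2).$$
For $p\nmid 2d$, each class in $(\Br V^\circ)\{2\}$ has the same invariant at all $\Z_p$-points of $V$ with smooth reduction.
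\end{lemma}

\begin{proof}
Let $\pi$ be the double cover of $O$, where $O$ is either $\overline\A{}^3$ or the complement in it of the nodes of $\overline U_{k_0}$. In both cases $\HH^q(O,\F_2)=0$ for $1\le q\le 3$. Let $R\subset O$ be the branch surface, which is connected, and let $j$ be the inclusion of its complement. The exact sequences
$$0\to\F_2\to\pi_*\F_2\to j_!\F_2\to0,\qquad 0\to j_!\F_2\to\F_2\to\F_2|_R\to0$$
give $\HH^1(O,\pi_*\F_2)=0$ and $\HH^2(O,\pi_*\F_2)\cong\HH^2(O,j_!\F_2)\cong\HH^1(R,\F_2)$. The last assertion follows from (A).
\end{proof}

\begin{proposition}\label{prop:BrV}
If $k_0=0$, or if $f=f_1$ and $d=1$, then $(\Br V^\circ)\{2\}$ consists of constant classes. If $k_0$ is special and $d\ne1,\nu$, then $(\Br V^\circ)\{2\}$ has order at most $8$ modulo constants.
\end{proposition}

\begin{proof}
Put $H=\HH^2(\overline V{}^\circ,\mu)$. By Lemma \ref{lem:smith}, $\HH^1(\overline V{}^\circ,\mu)=0$ and $H[2]\cong\HH^1(\overline U{}^\circ_{k_0},\F_2)$. By the Hochschild--Serre spectral sequence, $\HH^2(V^\circ,\mu)$ modulo constants embeds in $H^{G_\Q}$. By the Kummer sequence, $(\Br V^\circ)\{2\}$ is the quotient of $\HH^2(V^\circ,\mu)$ by $\Pic V^\circ\otimes\Q_2/\Z_2$. If $k_0=0$, then $H=0$ by Lemma \ref{lem:H1}(2), and we are done.

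Let $k_0$ be special. Lemmas \ref{lem:H1}(3) and \ref{lem:smith} give $\#H^{G_\Q}[2]\le8$ and $\HH^2(\overline V,\mu)=0$. The localization sequence therefore gives an injection
$$H\hookrightarrow\bigoplus_P\HH^3_P(\overline V,\mu)=\bigoplus_P\mathrm{Cl}_P\otimes\Q_2/\Z_2.$$
Here $P$ runs over the singular points, and $\mathrm{Cl}_P\cong\Z$ is the class group of the strict local ring at $P$. Its two generators correspond to the two rulings.

If $d\ne1,\nu$, some element of $G_\Q$ fixes $\sqrt\nu$ and moves $\sqrt d$. It fixes every $P$ and exchanges the rulings, so it acts on $H$ by $-1$. Hence $H^{G_\Q}$ is killed by $2$ and has order at most $8$.

Let $f=f_1$ and $d=1$. By \eqref{eq:node}, the divisor $\{2xy=\eps,\ x-y=T\}$ generates $\mathrm{Cl}_P$ at the four singular points with $x=y$, and misses the others. By symmetry there are such divisors for $x=-y$ and for $x=z$. These three sets of singular points have linearly independent indicator functions over $\F_2$. So the image of $\Pic V^\circ\otimes\Q_2/\Z_2$ in $H^{G_\Q}$ contains a copy of $(\Q_2/\Z_2)^3$. This subgroup is divisible, hence a direct summand, and it contains all of $H^{G_\Q}[2]$. It is therefore equal to $H^{G_\Q}$.
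\end{proof}

\subsection{Specialization of $2$-primary classes}

From now on $\phi$ is either some $\phi_{k_0,d}$ or the polynomial $T$; in the latter case $V_\phi=\A^3$. Let $B_\phi=\A^1\setminus\phi^{-1}(S)$, and let $V'_\phi\subset V_\phi$ be the open set where $T\in B_\phi$. Its fiber above $T=s$ is $U_{\phi(s)}$. Call an integer $s\in B_\phi$ \emph{generic for $\phi$} if the restriction map
$$(\Br V'_\phi)\{2\}\to(\Br U_{\phi(s)})\{2\}$$
is surjective. The next proof refines the Frattini argument of Serre \cite[\S10.6]{Ser97} by keeping track of subgroups of index two.

\begin{proposition}\label{prop:spec}
There is a finite set $\Phi$ of such polynomials with the following property. All but $O(M^{1/3})$ integers $|k|\le M$ have the form $\phi(s)$, with $\phi\in\Phi$ and $s$ generic for $\phi$.
\end{proposition}

\begin{proof}
Let $B=\A^1\setminus S$. By the compactification of \S\ref{ss:geom}, the sheaves $R^qf_*\mu_n$ are locally constant on $B$ and commute with base change there. By Lemma \ref{lem:H1}(2), $R^1f_*\mu=0$ on $B$. The fibers are affine surfaces, so the stalk of $R^2f_*\mu$ is divisible, say $(\Q_2/\Z_2)^r$. Let $\Pi\subset\mathrm{GL}_r(\Z_2)$ be the image of the arithmetic fundamental group of $B$. Let $\Pi_k\subset\Pi$ be the image of $G_\Q$ given by the point $k$, defined up to conjugacy.

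A compact $2$-adic Lie group has only finitely many maximal open subgroups \cite[\S10.6]{Ser97}. Apply this to $\Pi$ and to its open subgroups of index $2$. We get a finite list of open subgroups of index $\ge3$ such that every closed subgroup of index $\geq3$ lies in one of them. So if $[\Pi:\Pi_k]\ge3$, then $k$ lifts to a rational point on one of finitely many connected covers of $B$ of degree $\ge3$. By (B), this happens for $O(M^{1/3})$ values of $k$.

If $[\Pi:\Pi_k]=2$, then $k$ lifts to the double cover defined by $\Pi_k$. This is one of finitely many covers $w^2=h(t)$, where $h$ is squarefree and nonconstant with roots in $S$. By (B), those with $\deg h\geq2$ account for $O(\log M)$ values of $k$. Those with $\deg h=1$ are of the form $\phi_{k_0,d}:B_\phi\to B$.

In all remaining cases we thus have $k=\phi(s)$, where $\phi$ lies in a finite set and $\Pi_k$ is the whole image of $\pi_1(B_\phi)$. Since $d$ is squarefree, $s$ is an integer. It follows that
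$$\HH^0(B_\phi,\phi^*R^2f_*\mu)=\HH^2(\overline U_k,\mu)^{G_\Q}.$$
We have $\HH^3(\Q,\mu)=0$, and $\HH^2(K,\Q_2/\Z_2)=0$ for every number field $K$. So the Gysin sequence gives $\HH^3(B_\phi,\mu)=0$. By the Leray spectral sequence, $\HH^2(V'_\phi,\mu)$ surjects onto $\HH^2(\overline U_k,\mu)^{G_\Q}$. As $\HH^1(\overline U_k,\mu)=0$, the kernel of $\HH^2(U_k,\mu)\to\HH^2(\overline U_k,\mu)$ comes from $\HH^2(\Q,\mu)$. Hence $\HH^2(V'_\phi,\mu)$ surjects onto $\HH^2(U_k,\mu)$, and so onto $(\Br U_k)\{2\}$.
\end{proof}

Let $\mathcal Q_\phi$ be a set of irreducible polynomials in $\Z[T]$, one for each closed point of $\phi^{-1}(S)$, where the point $T=0$ is \emph{omitted} if $\phi$ is quadratic. For $q\in\mathcal Q_\phi$ with a root $\theta$, take the residue along $q=0$ and pass to the algebraic closure. This gives a homomorphism
$$\rho_q:(\Br V'_\phi)\{2\}\to\HH^1(\overline U{}^\circ_{\phi(\theta)},\Q_2/\Z_2).$$
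Its target is finite by Lemma \ref{lem:H1}(1).

\begin{lemma}\label{lem:res}
We have $\bigcap_{q\in\mathcal Q_\phi}\ker\rho_q=(\Br V_\phi^\circ)\{2\}+(\Br B_\phi)\{2\}$.
\end{lemma}

\begin{proof}
Suppose first that $\phi$ is quadratic. We claim that the geometric residue along the omitted fiber $T=0$ always vanishes. This can be checked over a small complex disc $\mathbb D$ around $0$. Small resolutions of the singular points of $V_\phi$ give a family which is smooth over $\mathbb D$ \cite{Ati58}. It has a relative normal crossings compactification, so it is topologically a product $\mathbb D\times U_t(\mathbb C)$ with $t\notin S$. Since $\HH^1(U_t(\mathbb C),\mu)=0$, the K\"unneth formula shows that every class in $\HH^2(-,\mu)$ over the punctured disc extends over $\mathbb D$. This proves the claim.

Now let $\alpha$ lie in the intersection of the kernels. Each residue of $\alpha$ comes from a character of the residue field of a closed point of $\A^1$. By Faddeev's exact sequence, some class in $(\Br B_\phi)\{2\}$ has the same residues. By purity, the difference extends to $V_\phi^\circ$. The other inclusion is clear.
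\end{proof}

\section{The Brauer--Manin obstruction}

\subsection{Existence of local points}

Sufficient conditions for local solubility are given in \cite{Dao23}. For the constants in Theorem \ref{thm:count} we need the exact ones.

\begin{proposition}\label{prop:local}
Let $k\ne0$ and $f\in\{f_1,f_2,f_3\}$. Then $\cU_k(\AZ)\neq\emptyset$ if and only if the following conditions hold:
\begin{enumerate}
\item[(1)] $k\not\equiv3\bmod8$, and $k$ is not of the form $4^a(8b+7)$ with $a\ge1$;
\item[(2)] for $f_1$: $3\nmid k$ or $9\mid k$;
\item[(3)] for $f_2$: $k\equiv1\bmod3$ or $9\mid k$; and $5\nmid k$ or $25\mid k$.
\end{enumerate}
The number of such $|k|\le M$ is $2\delta M+O(\log M)$, where $\delta=\frac{35}{54},\frac{14}{45},\frac56$ for $f_1,f_2,f_3$ respectively. Moreover, for $f_1$ and $f_3$ the scheme $\cU_k$ has a smooth $\F_p$-point for every odd $p$, unless $f=f_1$, $p=3$ and $3\mid k$.
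\end{proposition}

\begin{proof}
Each $f_i$ takes all real values.

Let $p=2$. The coefficient of $x^2$ in $f$ is a unit, so a solution modulo $8$ with an odd coordinate lifts to $\Z_2$. On such triples $f$ takes the values $1,2,5,6,7$ modulo $8$. If $(x,y,z)=2^a(x',y',z')$ with $a\geq1$ and $(x',y',z')$ primitive, then $4^{-a}f\equiv x'^2+y'^2+z'^2\bmod 16$. This takes the values $1,2,3,5,6$ modulo $8$, and solutions lift again. We obtain (1).

Let $p$ be odd. Smooth $\F_p$-points lift. If the origin is the only $\F_p$-point, then there is a $\Z_p$-point exactly when $p^2\mid k$, since $x^2+y^2+z^2$ represents every element of $\F_p$ nontrivially. Note also that for $p\ge11$ a smooth curve \eqref{eq:C} has an affine $\F_p$-point, by Hasse's bound.

For $f_3$, put $X=1$ in \eqref{eq:f3}. The equation $2(1+Y^2+Z^2)=m$ is soluble over $\F_p$, and its solutions are smooth points of the surface.

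For $f_1$ and $p\nmid k$, take $z=0$. If $p\mid k$, take $(1,2,0)$ for $p=5$, take $(3,3,2)$ for $p=7$, and use the smooth curve $z=1$ for $p\ge11$. If $p=3$ divides $k$, the origin is the only point.

For $f_2$, the equation is
\begin{equation}\label{eq:f2}
(1-4x^2)(1-4y^2)(1-4z^2)=1-4k.
\end{equation}
If $p\mid1-4k$, then $(\frac12,0,0)$ is a smooth point. Otherwise only the origin can be singular. For $p\geq11$ take $z=0$. The resulting curve is smooth if $p\nmid k$. If $p\mid k$, its points other than the origin are given by $x^{-2}+y^{-2}=4$, which is soluble. For $p=7,5,3$, the nonzero values of $1-4x^2$ are $\{1,4,6\}$, $\{1,2\}$, $\{1\}$ respectively, and $1$ occurs only at $x=0$. Forming products of three of them gives (3).

The densities are $\frac56\cdot\frac79$, $\ \frac56\cdot\frac49\cdot\frac{21}{25}$ and $\frac56$.
\end{proof}

\subsection{Local invariants of classes of odd order}

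Call a local point \emph{neutral} if every class in $\Br^-W_k$ vanishes at it. Real points are neutral, and so are points fixed by a reflection. Call an adelic point neutral if all its components are. By Proposition \ref{prop:odd}, a neutral adelic point is orthogonal to all classes of odd order in $\Br U_k$. Involutions and genus one fibrations have been used to discard classes of odd order on projective varieties in \cite{SZ17} and \cite{Nak19}. Here we also have to keep the points integral.

\begin{proposition}\label{prop:neutral}
\begin{enumerate}
\item[(1)] Every point of $\cU_k(\Z_2)$ is neutral.
\item[(2)] For odd $p$, every smooth $\F_p$-point of $\cU_k$ lifts to a neutral $\Z_p$-point.
\item[(3)] If $\cU_k(\Z_p)\neq\emptyset$, then it contains a neutral point.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $P$ lies on a smooth curve $C$ as in \eqref{eq:C}. Identify $C$ with $E$, taking $P$ as the origin. For $\alpha\in\Br^-W_k$, evaluation on zero-cycles factors through $\Pic C$. So $h_\alpha(R)=\inv_p\alpha(R)-\inv_p\alpha(P)$ is a continuous homomorphism on $E(\Q_p)$, and
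\begin{equation}\label{eq:h}
h_\alpha(\sigma_1P)=-2\inv_p\alpha(P).
\end{equation}

(1) By continuity we may assume that the curve $C$ through $P$ is smooth. Here $a$ is a unit and $e=bc/a^2\in4\Z_2$. Scale \eqref{eq:E} so that $a=1$, and substitute $(u-1-e,\,v+u)$ for $(u,v)$. We get
$$v^2+2uv=u^3-(2+5e)u^2+8e(1+e)u-4e(1+e)^2.$$
Tate's algorithm \cite[IV.9]{Sil94} reaches the cubic $T^2(T+1)$, so the reduction type is $\mathrm I_n^*$ for some $n$. Hence $E(\Q_2)$ is a pro-$2$ group and $h_\alpha=0$. Now \eqref{eq:h} gives $\alpha(P)=0$.

(2) If a coordinate of $\overline P$ vanishes, so does the corresponding partial derivative of $f$. Then $\overline P$ lifts to a point at which this coordinate vanishes, and such a point is neutral.

So assume that $xyz\ne0$ at $\overline P$ and, by symmetry, that $\partial f/\partial x\ne0$ there. We may then choose the lift of $z$ freely. At most one of $a$, $bc$, $a^2+bc$ vanishes modulo $p$. Otherwise $a\equiv bc\equiv0$, which forces $f=f_3$, $b\equiv8$ and $c\equiv0$, hence $xy\equiv0$. Each of the three is a polynomial of degree $\le2$ in $z^2$ which is nonzero modulo $p$. We can therefore choose the lift $P$ so that its valuation is at most $2$. Then $v_p(\operatorname{disc}E)\in\{0,1,2,4,8\}$.

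The model \eqref{eq:C} over $\Z_p$ has trivial dualizing sheaf and a smooth or nodal special fiber. Its minimal desingularization is thus the minimal regular model of $E$, and $E$ is semistable. In particular, the residue disc of $\overline P$ on $C$ is the kernel of reduction $E_1$, a pro-$p$ group.

The index of $E_1$ in $E(\Q_p)$ is prime to $p$. For multiplicative reduction it is $p\pm1$ times a power of $2$. For good reduction it is $\#C(\F_p)$. This number is less than $4p$, and it is divisible by $4$ because $(x,y)\mapsto(y,-x)$ generates a group of order $4$ acting freely.

We can now write $\sigma_1P=2R+R'$, where $R\in E_1$ and $R'$ has finite order prime to $p$. By \eqref{eq:h}, every class in $\Br^-W_k$ of $p$-power order vanishes at $R$. A class in $\Br^-W_k$ of order prime to $p$ has the same value at $R$ and $\sigma_1R$, by (A) and Lemma \ref{lem:H1}(1). So it vanishes at $R$ too, and $R$ is a neutral lift of $\overline P$.

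(3) By Proposition \ref{prop:local}, only the case $f=f_1$, $p=3$, $9\mid k$ remains. Hensel's lemma gives a point with $z=0$ if $27\nmid k$, and a point with $x=y=3$ if $27\mid k$. Both are fixed by a reflection.
\end{proof}

\subsection{Local invariants of quaternion algebras}\label{ss:quat}

Fix a special value $k_0$. We define algebras $(g,D)$, each accompanied by an identity $gg'=h^2-D$ on $\cU_k$, where $g,g',h$ are integral polynomials. Such an identity shows that $(g,D)=(g',D)$ and that $D$ is a square along the divisor of $g$. Hence $(g,D)\in\Br U_k$. In the same way, $(g,d)$ lies in $\Br V^\circ_\phi$ for $\phi=\phi_{k_0,d}$.

For $f_1$, put
$$\cB_1^\pm=(\eps\pm2yz,D),\qquad\cB_2^\pm=(\eps\pm2zx,D),\qquad\cB_3^\pm=(\eps\pm2xy,D).$$
The identities are
\begin{equation}\label{eq:B}
(\eps+2xy)(\eps+2yz)(\eps+2zx)=(x+y+z+2\eps xyz)^2-D
\end{equation}
and its images under sign changes. They give $\cB_1^{s_1}+\cB_2^{s_2}+\cB_3^{s_3}=0$ whenever $s_1s_2s_3=+$. Let $\Omega\subset\F_2^6$ be the subspace defined by these relations. It has order $8$.

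For $f_3$, let $\cA_1=(X^2+1,D)$, and define $\cA_2,\cA_3$ similarly. These are the classes of \cite{Dao23}, and the identity is
$$(X^2+1)\cdot2(Y^2Z^2-Y^2-Z^2-1)=(2YZ)^2-D.$$
Next write $(1+iX)(1+iY)(1+iZ)=u+iv$ and $w=XYZ$. Then \eqref{eq:f3} becomes $u^2+v^2-2w^2=m$, so
$$(2w+u+v)(2w-u-v)=(u-v)^2-D.$$
Our class is $\cC=(g_0,D)$, where
$$g_0=2w+u+v=1+X+Y+Z-XY-YZ-ZX+XYZ.$$
It is the pull-back of the class attached to an affine quadric in \cite{CTX09}. We have
\begin{equation}\label{eq:rel}
\cA_1+\cA_2+\cA_3=(2,m),\qquad\sigma_j^*\cC=\cC+\cA_j+(-1,m).
\end{equation}
The first relation holds because $\cA_1=(X^2+1,-2m)$, and $2(X^2+1)(Y^2+1)(Z^2+1)=(2w)^2+2m$ is a norm from $\Q(\sqrt{-2m})$. The second follows from the identity
$$-(X^2+1)\,g_0\cdot\sigma_1^*g_0=\big((X^2+1)(1-Y-Z)+(X^2-1)YZ\big)^2-D.$$
We order the classes as $(\cA_1,\cA_2,\cA_3;\cC)$. Let $\Omega\subset\F_2^4$ be the subspace where the first three entries sum to zero. It also has order $8$.

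In both cases, let $I_v$ be the set of vectors of invariants of our algebras at the points of $\cU_k(\Z_v)$, where $\Z_\infty=\R$. If $\cU_k(\AZ)\ne\emptyset$, the algebras give an obstruction exactly when $0\notin\sum_vI_v$. Call an odd prime $p$ \emph{active} if $v_p(D)$ is even and positive, $\nu$ is a square in $\Q_p$, and $D$ is not.

\begin{proposition}\label{prop:inv}
Let $p$ be an odd prime with $\cU_k(\Z_p)\ne\emptyset$.
\begin{enumerate}
\item[(1)] If $v_p(D)$ is even and $p$ is not active, then $I_p=\{0\}$.
\item[(2)] Let $p$ be active. For $f_1$, the set $I_p$ consists of $0$ and four other elements of $\Omega$. For $f_3$, we have $I_p=\Omega\setminus\{(0,0,0;1)\}$.
\item[(3)] Every element of $I_p$ is attained at a neutral point.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $p\nmid D$. At any point, either $g$ is a unit or $D$ is a square. So $I_p=\{0\}$, and (3) follows from Proposition \ref{prop:neutral}(3).

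Now let $p\mid D$. Then $\cU_k$ reduces to $U_{k_0}$ modulo $p$, and it has smooth $\F_p$-points. We claim that $g$ and $g'$ can vanish together modulo $p$ only at a node.
\begin{itemize}
\item For $\cB_3^+$, the equation $g=0$ gives $y=-x$ and $x^2=\eps/2$. Then $g'=1-4x^2z^2$ vanishes only if $z^2=\eps/2$.
\item For $\cA_1$, the equation $g=0$ gives $YZ=0$, say $Z=0$. Then $g'=-2(Y^2+1)$.
\item For $\cC$, the equations $g=g'=0$ give $u=v=w=0$. So $(X,Y,Z)$ is a permutation of $(i,-i,0)$.
\end{itemize}
The other algebras follow by symmetry. Hence, if $v_p(D)$ is even, every point with smooth reduction has vector $0$. For any $v_p(D)$, the vectors of points with smooth reduction are attained at neutral points, by (A) and Proposition \ref{prop:neutral}(2).

If a point reduces to a node, then $\nu$ is a square in $\Q_p$ and $p^2\mid D$. This proves (1), and we assume these two conditions from now on. A signed permutation acts on the vectors by an affine map, by \eqref{eq:rel} in the case of $f_3$. It also preserves neutral points. So it suffices to study one node.

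For $f_1$, take a node with $x=y=z$ and put $\lambda=\eps-2xy$. At a point reducing to this node, each $\cB_j^+$ has invariant $(2\eps,D)_p=0$. So each $\cB_j^-$ has invariant $(\lambda,D)_p$. For $f_3$, take the node $(i,i,0)$ and put $\lambda=X^2+1$. The vector at a point reducing to this node is
$$\big((\lambda,D)_p,\ (\lambda,D)_p+(2,m)_p,\ 0\,;\ (2+2i,D)_p\big).$$
Every $\lambda\in p\Z_p^\times$ occurs at such a point which is fixed by a reflection. Indeed, we can take
\begin{align*}
&x=y,\quad 2x^2=\eps-\lambda,\quad z^2=\frac{1+D/\lambda}{2\eps-\lambda}&&\text{for }f_1,\\
&Z=0,\quad X^2=\lambda-1,\quad Y^2=m/\lambda-1&&\text{for }f_3.
\end{align*}

If $v_p(D)$ is odd, these points give both values of $(\lambda,D)_p$. If $D$ is a square, all vectors are zero. If $p$ is active, these points give $(\lambda,D)_p=1$, while $(\lambda,D)_p=0$ gives the vector $0$ found before. This proves (3).

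Finally, for active $p$, the set $I_p$ consists of $0$ and the orbit of the vector with $(\lambda,D)_p=1$. For $f_1$, this orbit has one element for each triple of signs with $s_1s_2s_3=+$. For $f_3$, it is the orbit of $(1,1,0;0)$. By \eqref{eq:rel}, this consists of the six vectors of $\Omega$ whose first three entries are not all zero.
\end{proof}

\begin{proposition}\label{prop:f3}
Let $f=f_3$ and $\cU_k(\AZ)\ne\emptyset$. If $4\mid k$, then $I_2=\{(0,0,0;k/4\bmod 2)\}$. We have $\#I_v\geq2$ in each of the following cases:
\begin{enumerate}
\item[(1)] $v=\infty$ and $m<0$;
\item[(2)] $v=2$ and $4\nmid k$;
\item[(3)] $v=p\ge5$ and $v_p(m)$ is odd.
\end{enumerate}
\end{proposition}

\begin{proof}
If $4\mid k$, every $\Z_2$-point has the form $(x,y,z)=2(x',y',z')$. Then $X^2+1$, $Y^2+1$, $Z^2+1$ are squares, and $g_0\equiv1+4(x'+y'+z')\equiv1+k\bmod8$. Since $(5,2m)_2=1$, the first assertion follows.

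Suppose that $\#I_v=1$. By \eqref{eq:rel}, each $\cA_j$ then has invariant $(-1,m)_v$ at every point. This fails in case (1), since $X^2+1>0$. It fails in case (2), since $(-1,m)_2=0$ and an odd coordinate gives the invariant $(5,2m)_2=1$.

In case (3) with $p\equiv1\bmod4$, it fails at a lift of the smooth point $(i,Y,0)$ with $Y^2+1$ a nonsquare. So let $p\equiv3\bmod4$. All three invariants would be $1$, and \eqref{eq:rel} then shows that $2$ is a nonsquare. Thus $p\equiv3\bmod8$ and $p\ge11$.

The set $\{1+r^2:r\in\F_p^\times\}$ is the union of a set $R_+$ of $n=(p-3)/4$ squares and a set $R_-$ of $n+1$ nonsquares. The group of squares has order $2n+1$, and $n\geq2$. So $R_+$ is not a coset of a subgroup, which implies $\#(R_+R_+)\geq n+1$. Hence $R_+R_+$ meets $2R_-^{-1}$. This gives a solution of
$$(1+X^{-2})(1+Y^{-2})(1+Z^{-2})=2$$
in $\F_p^\times$ with $X^2+1$ a square. It is a smooth point of $\cU_k$ modulo $p$, and $\cA_1$ has invariant $0$ at its lifts. This is a contradiction.
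\end{proof}

\subsection{Integral Brauer--Manin obstructions}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
(1) Let $k=-1-2\ell^2$ with $\ell$ odd, so that $k\equiv5\bmod8$. By Proposition \ref{prop:local}, the condition on $\ell$ modulo $9$ is equivalent to local solubility. Take $\eps=-1$. Then $D=\nu\ell^2$, so no prime is active and $I_p=\{0\}$ for all odd $p$. Consider the class
$$\cB_3^++\cB_3^-=(1-4x^2y^2,-2).$$
A $\Z_2$-point has exactly one odd coordinate, so $1-4x^2y^2$ is a square and the invariant at $2$ is $0$. At a real point, $z^2(1-4x^2y^2)=k-x^2-y^2<0$, so the invariant is $1$. The sum of the invariants is therefore always nonzero.

(2) By \eqref{eq:f2}, the function $1+2x$ is invertible on $U_k$. So $\Br U_k$ contains the cyclic algebra $(\chi,1+2x)$ for every $\chi\in\HH^1(\Q,\Q/\Z)$. Suppose that an integral adelic point is orthogonal to all of these. Then the id\`ele $(1+2x_v)_v$ lies in the kernel $\Q^\times\R_{>0}$ of the reciprocity map. Hence all the $x_p$ are equal to one rational number, which must be an integer. The same applies to $y$ and $z$, so $\cU_k(\Z)\ne\emptyset$.

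(3) Let $4k+1=\ell^2$. We have $k\equiv4\bmod8$ if and only if $\ell\equiv\pm7\bmod16$. For such $k$, local solubility fails exactly when $k\equiv28\bmod32$, that is, when $\ell\equiv\pm25\bmod64$. So the congruence in the theorem says precisely that $k\equiv4\bmod8$ and $\cU_k(\AZ)\neq\emptyset$.

Here $D=2\ell^2$, so $I_\infty=\{0\}$ and the active primes are the prime divisors $p\equiv5\bmod8$ of $\ell$. By Proposition \ref{prop:f3}, $I_2=\{(0,0,0;1)\}$. If at most one prime is active, then Proposition \ref{prop:inv} shows that this vector is not in $\sum_{v\neq2}I_v$.
\end{proof}

\begin{example}
The equations $f_1=-19$, $f_3=12$ and $f_3=20$ have a Brauer--Manin obstruction. So does $f_3=756$, where $\ell=55$ and the prime $5$ is active.
\end{example}

\subsection{Absence of further obstructions}

Proposition \ref{prop:BrV} leaves out the case $f=f_1$, $d=\nu$. There we use integral points on $V$ in place of a computation of its Brauer group.

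\begin{lemma}\label{lem:pell}
Let $f=f_1$, $\phi=\phi_{\eps,2\eps}$ and $k=\phi(\ell)=\eps(1+2\ell^2)$, with $\ell\neq0$ even. If $\cU_k(\AZ)\neq\emptyset$, then it contains a neutral point orthogonal to $(\Br V_\phi^\circ)\{2\}$.
\end{lemma}

\begin{proof}
Let $p$ be odd. We first show that each $\alpha\in(\Br V^\circ)\{2\}$ has the same invariant at all points of $V^\circ(\Q_p)$ with coordinates in $\Z_p$. By Lemma \ref{lem:smith}, we need only consider a point with singular reduction. Then $d=2\eps$ has a square root in $\Z_p$, and by symmetry we may assume that $x\equiv y$. Blow up the ideal $(x-y-\sqrt d\,T,\ 2xy-\eps)$ in the model \eqref{eq:node}. This does not change the smooth locus. The four factors in \eqref{eq:node} are \'etale coordinates on $\A^4_{\Z_p}$ at our singular point, so above it the blow-up is a small resolution, smooth over $\Z_p$. Our point thus lifts to the smooth locus of the blow-up, and by purity $\alpha$ extends to the generic fiber of this locus. Its geometric special fiber is connected and has no nontrivial \'etale double cover, since this is true of a dense open subset. The assertion follows from (A).

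Put $\delta=2$, $\eta=3+2\sqrt2$ if $\eps=1$, and $\delta=6$, $\eta=5+2\sqrt6$ if $\eps=-1$. Write $\eta^n=a_n+2u_n\sqrt\delta$. Then
$$R_n=(a_n,0,0,2u_n)\quad(\eps=1),\qquad R_n=(1,1,a_n,6u_n)\quad(\eps=-1)$$
are integral points $(x,y,z,T)$ of $V^\circ$. They lie on one branch of a real hyperbola in $V^\circ$, and $T$ takes every real value on this branch. Let $P_\infty$ be its point with $T=\ell$.

From $a_{2n}=1+8\delta u_n^2$ and $u_{2n}=2a_nu_n$ we get $a_{2^j}\equiv1$ and $u_{2^j}\equiv2^j$ modulo $2^{j+1}$. Hence $u_{n+2^j}\equiv u_n+2^j\bmod2^{j+1}$, and the $u_n$ are dense in $\Z_2$. By compactness, some sequence of the $R_n$ converges to a $\Z_2$-point $P_2$ with $T=\ell$. For odd $p$, let $P_p\in\cU_k(\Z_p)$ be any neutral point.

The adelic point $(P_v)$ is neutral. Given $\alpha$, choose $R_n$ close enough to $P_2$. Then $\inv_v\alpha(P_v)=\inv_v\alpha(R_n)$ for every $v$, and these invariants sum to zero.
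\end{proof}

We now remove the classes which ramify along fibers of $V_\phi\to\A^1$, by varying the local point at primes of bad reduction. This method goes back to Harari \cite{Har94}; see also \cite{Bri15,BBL16,LM21}.

\begin{proposition}\label{prop:adjust}
For each $\phi$ there is a number $p_\phi$ with the following property. Let $s$ be generic for $\phi$ and put $k=\phi(s)$. Assume that:
\begin{enumerate}
\item[(1)] for every $q\in\mathcal Q_\phi$, some prime $p_q>p_\phi$ divides $q(s)$ to an odd power;
\item[(2)] some neutral point of $\cU_k(\AZ)$ is orthogonal to $(\Br V_\phi^\circ)\{2\}$.
\end{enumerate}
Then $\cU_k(\AZ)^{\Br}\ne\emptyset$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:res}, there is a finite $2$-group $A$ such that
\begin{equation}\label{eq:dec}
(\Br V'_\phi)\{2\}=A+(\Br V^\circ_\phi)\{2\}+(\Br B_\phi)\{2\}.
\end{equation}
Let $\widehat A$ be its dual, and let $\widehat A_q\subset\widehat A$ be the annihilator of $A\cap\ker\rho_q$.

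Spread out $A$ and the smooth locus of $V_\phi\to\A^1$ over some $\Z[1/N]$. The residues along $q=0$ define an $\widehat A$-torsor on this divisor. Its geometric monodromy group is $\widehat A_q$ in characteristic zero, hence also on the fibers of large characteristic. If $p$ is large and divides $q(s)$, then the smooth locus of $\cU_k$ modulo $p$ is one of these fibers. By the Lang--Weil estimates for the twists of the torsor, the Frobenius elements of its $\F_p$-points fill a coset of $\widehat A_q$. The bound on $p$ does not depend on $s$.

By (A) and Proposition \ref{prop:neutral}(2), we can therefore choose $p_\phi$ so that the following holds for $p=p_q$. As $P$ runs over the neutral points of $\cU_k(\Z_p)$ with smooth reduction, the characters $\alpha\mapsto\inv_p\alpha(P)$ of $A$ fill a coset of $\widehat A_q$. Here we use that $v_p(q(s))$ is odd.

Take $p_\phi$ so large that the primes $p_q$ are necessarily distinct and, for quadratic $\phi$, do not divide $2ds$. Changing the local point at $p_q$ then does not affect the invariants of $(\Br V_\phi^\circ)\{2\}$. This follows from Lemma \ref{lem:smith} if $\phi$ is quadratic, and from $\Br\A^3=\Br\Q$ otherwise.

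Take a point as in (2). We may assume that it has smooth reduction at each $p_q$. By Lemma \ref{lem:res}, the character of $A$ given by the sum of its local invariants vanishes on $A\cap\bigcap_q\ker\rho_q$. So this character lies in $\sum_q\widehat A_q$, and we can make it zero by changing the points at the primes $p_q$ to other neutral points. By \eqref{eq:dec} and the genericity of $s$, the new adelic point is orthogonal to $(\Br U_k)\{2\}$. Being neutral, it is orthogonal to all of $\Br U_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
Take $\Phi$ as in Proposition \ref{prop:spec}. If condition (1) of Proposition \ref{prop:adjust} fails, then $q(s)=cw^2$ for some $q\in\mathcal Q_\phi$, some $w\in\Z$ and some $c$ in a fixed finite set.

Consider first $\phi=T$. If $\deg q=2$, this happens for $O(\log M)$ values of $k$, by (B). If $\deg q=1$, it means that $k=\phi_{k_0,d}(s')$ with $d$ in a finite set. The integer $s'$ is generic for $\phi_{k_0,d}$, since classes on $V'_T$ can be pulled back. We add these finitely many polynomials to $\Phi$. For each quadratic $\phi\in\Phi$ we have $|s|\ll M^{1/2}$, so by (B) condition (1) fails for $O(M^{1/4})$ values of $s$.

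Thus, apart from $O(M^{1/3})$ values, we have $k=\phi(s)$ with $\phi\in\Phi$, where $s$ is generic and satisfies (1). Suppose that such a $k$ has a Brauer--Manin obstruction. Then condition (2) fails. Neutral adelic points exist by Proposition \ref{prop:neutral}, so $(\Br V^\circ_\phi)\{2\}$ contains a nonconstant class. By Proposition \ref{prop:BrV}, we have $\phi=\phi_{k_0,d}$ with $k_0$ special and $d\ne1$. Note that for $f_3$ we have $d\equiv2\bmod8$, so $d\ne1,\nu$ automatically. It remains to show that the algebras of \S\ref{ss:quat} give an obstruction.

Suppose that $d\ne\nu$. Choose a prime $p\nmid2d$ modulo which $\nu$ is a square and $d$ is not. It is active for the integer $\phi(p)$. By Proposition \ref{prop:inv}(2), the algebras $(g,d)$ take at least five different vectors of invariants on $V_\phi^\circ(\Q_p)$. So they generate a group of order at least $8$ modulo constants. By Proposition \ref{prop:BrV}, they generate $(\Br V_\phi^\circ)\{2\}$ modulo constants. If $0\in\sum_vI_v$, then Propositions \ref{prop:neutral}(1) and \ref{prop:inv}(3) would give condition (2). Hence $0\notin\sum_vI_v$, as required.

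Suppose that $d=\nu$, so that $f=f_1$ and $k=\eps(1+2s^2)$. By Lemma \ref{lem:pell}, $s$ is odd. Since $k\not\equiv3\bmod8$, we have $\eps=-1$. The proof of Theorem \ref{thm:obs}(1) now gives the obstruction.
\end{proof}

\subsection{Counting the Hasse failures}

\begin{lemma}\label{lem:global}
The number of $|k|\le M$ with $\cU_k(\Z)\neq\emptyset$ is $O(M^{1/2}(\log M)^2)$ for $f_2$ and $f_3$, and $O(M/\sqrt{\log M})$ for $f_1$.
\end{lemma}

\begin{proof}
If $xyz\ne0$, then $|f_1|$ and $|f_3|$ are at least $x^2y^2z^2$. If $z=0$, then $4f_3+1=(4x^2+1)(4y^2+1)$. Together with \eqref{eq:f2}, this shows that the product of the nonzero coordinates of a solution is $O(M^{1/2})$, except when $f=f_1$ and $xyz=0$. There are $O(M^{1/2}(\log M)^2)$ such triples. In the exceptional case $k$ is a sum of two squares, and Landau's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
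\emph{The second family.} Combine Theorem \ref{thm:obs}(2), Proposition \ref{prop:local} and Lemma \ref{lem:global}.

\medskip
For the other two families, Theorem \ref{thm:red} leaves the integers $k$ with $D=d\ell^2$, $d\in\mathcal D$, $\ell>0$ and $0\notin\sum_vI_v$. For $d\neq1,\nu$, let $\omega(\ell)$ be the number of active primes. These are the prime divisors of $\ell$ in a union of residue classes of density $1/4$. The standard bound for nonnegative multiplicative functions \cite[Theorem III.3.5]{Ten15} gives
$$\sum_{\ell\le L}\theta^{\omega(\ell)}\ll L(\log L)^{(\theta-1)/4}$$
uniformly for $0\le\theta\le1$. Taking $\theta=0$ and $\theta=1/\log\log L$, we get
\begin{equation}\label{eq:sieve}
\#\{\ell\le L:\omega(\ell)=0\}\ll\frac{L}{(\log L)^{1/4}},\qquad
\#\{\ell\le L:\omega(\ell)\le1\}\ll\frac{L\log\log L}{(\log L)^{1/4}}.
\end{equation}

\emph{The first family.} Every $I_v$ lies in $\Omega$. If $p\ne p'$ are active, then $I_p+I_{p'}=\Omega$ because $5+5>8$, and so $0\in\sum_v I_v$. By \eqref{eq:sieve}, the values $d\neq1,\nu$ thus contribute only to the error term. For $d=1$ the algebras are trivial. For $d=\nu$, the last step of the proof of Theorem \ref{thm:red} leaves exactly the integers of Theorem \ref{thm:obs}(1). Their number is $\frac12\cdot\frac59\sqrt{M/2}+O(1)$.

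\medskip
\emph{The third family.} By \eqref{eq:sieve}, the $k$ with no active prime contribute only to the error term. Let $p$ be active. By \eqref{eq:rel} and reciprocity, $\sum_{v\ne p}I_v\subset\Omega$. By Proposition \ref{prop:inv}(2), we have $0\notin\sum_vI_v$ if and only if
$$\sum_{v\ne p}I_v=\{(0,0,0;1)\}.$$
In that case each $I_v$ with $v\ne p$ has one element, so no other prime is active. By Proposition \ref{prop:f3}, we have $m>0$ and $4\mid k$, and $m$ has even valuation at every prime $\geq5$. As $m\equiv1\bmod4$, it follows that $m=\ell^2$. The displayed sum is then $\{(0,0,0;k/4)\}$, so $k\equiv4\bmod 8$. Hence $k$ is one of the integers of Theorem \ref{thm:obs}(3), and it remains to count these.

Let $G(s)=\prod(1-p^{-s})^{-1}$, where the product is over the odd primes $p\not\equiv5\bmod8$. Comparing Euler factors gives
$$G(s)^4=\big((1-2^{-s})\zeta(s)\big)^3\,\frac{L(s,\chi_8)L(s,\chi_{-8})}{L(s,\chi_{-4})}\prod_{p\equiv5\bmod8}(1-p^{-2s})^2.$$
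The values of $L(s,\chi_8)$, $L(s,\chi_{-8})$, $L(s,\chi_{-4})$ at $1$ are $\log(1+\sqrt2)/\sqrt2$, $\pi/\sqrt8$, $\pi/4$. Therefore
$$\kappa:=\lim_{s\to1^+}(s-1)^{3/4}G(s)=2^{-3/4}(\log(1+\sqrt2))^{1/4}\prod_{p\equiv5\bmod8}(1-p^{-2})^{1/2}.$$
If $G$ is twisted by a nonprincipal character $\chi$ modulo $64$, the exponent $3/4$ is replaced by $-\frac1{32}\sum\chi(a)$, summed over the eight classes $a\equiv5\bmod8$. This has modulus at most $1/4$. By the Selberg--Delange theorem \cite[Chapter II.5]{Ten15}, the number of $n\le x$ in a given odd class modulo $64$ with no prime factor $\equiv5\bmod8$ is
$$\frac{\kappa}{32\,\Gamma(3/4)}\,\frac{x}{(\log2x)^{1/4}}+O\Big(\frac{x}{(\log2x)^{3/4}}\Big)\qquad(x\ge1).$$

Put $L=\sqrt{4M+1}$. An integer $\ell\leq L$ with exactly one active prime is uniquely $rn$, where $r>1$ is a power of a prime $\equiv5\bmod8$ and $n$ has no such prime factor. For each $r$, the congruence of Theorem \ref{thm:obs}(3) allows six classes of $n$ modulo $64$. For $0<\beta<1$ we have
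$$\sum_{r\le L}\frac1{r(\log(2L/r))^{\beta}}=\frac{\frac14\log\log L+O(1)}{(\log L)^\beta}.$$
This follows from Mertens' estimates for $r\le\sqrt L$, and from Chebyshev's bound on dyadic intervals for $r>\sqrt L$. Applying it with $\beta=\frac14$ and $\beta=\frac34$, we find
$$N_3(M)=\frac{6\kappa}{32\,\Gamma(3/4)}\cdot\frac{L\,(\frac14\log\log L+O(1))}{(\log L)^{1/4}}.$$
This is the stated formula, with $c_3=3\cdot2^{1/4}\kappa/(32\,\Gamma(3/4))$.
\end{proof}

\section{Further remarks}

\subsection{Hasse failures without Brauer--Manin obstruction}

The number of Hasse failures which the Brauer group does not explain was left open in \cite[\S5.1]{Dao23}. Theorems \ref{thm:count} and \ref{thm:obs}(2), Proposition \ref{prop:local} and Lemma \ref{lem:global} give the answer.

\begin{corollary}
The number of $|k|\le M$ with $\cU_k(\AZ)^{\Br}\ne\emptyset$ and $\cU_k(\Z)=\emptyset$ is asymptotic to $\frac{35}{27}M$ for $f_1$ and to $\frac53M$ for $f_3$. For $f_2$ it is zero.
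\end{corollary}

\subsection{Comparison with earlier examples}

Theorem 1.3 of \cite{Dao23} treats $f_3$ with $4k+1=-27\ell^2$. It assumes that all prime factors of $\ell$ are $\equiv\pm1\bmod24$, together with congruences modulo $5$, $7$, $8$ and $37$. Our local computations give the same conclusion under weaker hypotheses.

\begin{proposition}
Let $f=f_3$ and $4k+1=-3n^2$, where $n\equiv\pm3\bmod8$ has no prime factor $\equiv13,17\bmod24$. Then $\cA_1$ and $\cA_2$ give a Brauer--Manin obstruction to the integral Hasse principle on $\cU_k$.
\end{proposition}

\begin{proof}
We have $k\equiv1\bmod4$, so $\cU_k(\AZ)\ne\emptyset$. No prime is active, so the $\cA_j$ have invariant zero away from $2$ and $3$. At $3$ all coordinates are units, and the three invariants are $1$. At $2$ exactly one coordinate is odd, so exactly one of the three invariants is $1$. Hence the invariants of $\cA_1$ or of $\cA_2$ have nonzero sum.
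\end{proof}

\begin{remark}
The surfaces of \cite[Proposition 5.2]{Dao23} have $4k+1=\ell^2$, where $\ell\equiv7\bmod16$ has no prime factor $\equiv5\bmod8$. The classes $\cA_1,\cA_2$ give no obstruction on them, and it was left open whether other classes do. By Theorem \ref{thm:obs}(3), all the locally soluble ones have an obstruction, given by $\cC$.
\end{remark}

\begin{remark}
Theorem \ref{thm:red} says nothing about its $O(M^{1/3})$ exceptional parameters, so we do not obtain a criterion valid for every $k$. We have also not made the set $\mathcal D$ or the implied constants explicit.
\end{remark}

\begin{thebibliography}{CTWX20}

\bibitem[Ati58]{Ati58} M. F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A 247 (1958).

\bibitem[Bri15]{Bri15} M. Bright, \emph{Bad reduction of the Brauer--Manin obstruction}, J. London Math. Soc. 91 (2015).

\bibitem[BBL16]{BBL16} M. Bright, T. D. Browning, D. Loughran, \emph{Failures of weak approximation in families}, Compositio Math. 152 (2016).

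\bibitem[CTS21]{CTS21} J.-L. Colliot-Th\'el\`ene, A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem[CTWX20]{CTWX20} J.-L. Colliot-Th\'el\`ene, D. Wei, F. Xu, \emph{Brauer--Manin obstruction for Markoff surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020).

\bibitem[CTX09]{CTX09} J.-L. Colliot-Th\'el\`ene, F. Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compositio Math. 145 (2009).

\bibitem[Dao23]{Dao23} Q.-D. Dao, \emph{Brauer--Manin obstruction for Wehler K3 surfaces of Markoff type}, arXiv:2302.11515.

\bibitem[Dao25]{Dao25} Q.-D. Dao, \emph{Rational and integral points on Markoff-type K3 surfaces}, arXiv:2504.10992.

\bibitem[FLST22]{FLST22} E. Fuchs, M. Litman, J. H. Silverman, A. Tran, \emph{Orbits on K3 surfaces of Markoff type}, arXiv:2201.12588.

\bibitem[GS22]{GS22} A. Ghosh, P. Sarnak, \emph{Integral points on Markoff type cubic surfaces}, Invent. Math. 229 (2022).

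\bibitem[Har94]{Har94} D. Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. 75 (1994).

\bibitem[LX15]{LX15} Q. Liu, F. Xu, \emph{Very strong approximation for certain algebraic varieties}, Math. Ann. 363 (2015); arXiv:1405.1988.

\bibitem[LM21]{LM21} D. Loughran, V. Mitankin, \emph{Integral Hasse principle and strong approximation for Markoff surfaces}, Int. Math. Res. Not. (2021); arXiv:1807.10223.

\bibitem[Nak19]{Nak19} M. Nakahara, \emph{Index of fibrations and Brauer classes that never obstruct the Hasse principle}, Adv. Math. 348 (2019); arXiv:1706.07019.

\bibitem[Nik75]{Nik75} V. V. Nikulin, \emph{On Kummer surfaces}, Math. USSR Izv. 9 (1975).

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

\bibitem[Sil94]{Sil94} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

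\bibitem[SZ17]{SZ17} A. N. Skorobogatov, Yu. G. Zarhin, \emph{Kummer varieties and their Brauer groups}, Pure Appl. Math. Q. 13 (2017); arXiv:1612.05993.

\bibitem[Ten15]{Ten15} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.

\end{thebibliography}

\end{document}
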